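# Multidimensional morphic words, shape-symmetry, and a Cobham–Semenov theorem for abstract numeration systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charlier, Kärki and Rigo proved that a multidimensional word is automatic in some abstract numeration system containing the empty word if and only if it is a coding of a shape-symmetric fixed point. We strengthen this correspondence in two main ways. For growing morphisms, shape-symmetry can be replaced by bounded asymmetry of some iterate, and this condition is optimal. Moreover, the two sides of the correspondence cannot have multiplicatively independent growth rates unless the word is definable in Presburger arithmetic. This extends the Cobham–Semenov theorem from Pisot systems to all abstract numeration systems and multidimensional morphisms of exponential growth. On the way, we characterize the abstract numeration systems in which addition is recognizable.

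## 1. Introduction

### Definitions

An *abstract numeration system* (ANS) $S$ is an infinite regular language $L$ over an ordered alphabet. The representation $\mathrm{rep}_S(n)$ is the $(n+1)$st word of $L$ in genealogical order. Let $N_S(\ell)$ be the number of words of $L$ of length at most $\ell$. The *growth rate* of $S$ is $\rho(S)=\limsup N_S(\ell)^{1/\ell}$.

Let $\mathbf S=(S_1,\dots,S_d)$. A set $X\subseteq\mathbb N^d$ is *$\mathbf S$-recognizable* if the tuples $(\mathrm{rep}_{S_i}(n_i))_i$ with $\mathbf n\in X$, padded on the left with $\#$ to equal length, form a regular language. A word $x:\mathbb N^d\to\Gamma$, with $\Gamma$ finite, is *$\mathbf S$-automatic* if its fibres are $\mathbf S$-recognizable. We write $S$ for $(S,\dots,S)$. The system $S$ is *addable* if the graph of addition is $S$-recognizable.

A *substitution* is a non-erasing morphism $\sigma:A^*\to A^*$ with a letter $a$ such that $\sigma(a)\in aA^+$ and every letter occurs in $y=\sigma^\omega(a)$. Its *shape function* is
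$$f(n)=|\sigma(y_0\cdots y_{n-1})|.$$
The iterate $f^k$ is the shape function of $\sigma^k$. The number $\rho(f)=\lim f^\ell(1)^{1/\ell}$ is the spectral radius of the incidence matrix of $\sigma$. Each shape function determines an ANS $D_f$ of growth rate $\rho(f)$, the Dumont–Thomas system recalled in Section 2.

A *$d$-dimensional morphism* $\mu$, in the sense of Maes (see [CKR]), maps letters to nonempty rectangular arrays in such a way that all iterates are defined. In a fixed point $y=\mu^\omega(a)$ with domain $\mathbb N^d$, the $i$th side length of $\mu(y(\mathbf n))$ depends only on $n_i$. It equals $f_i(n_i+1)-f_i(n_i)$, where $f_i$ is the shape function of the substitution induced on the $i$th axis. We say that every coding of $y$ *has shape* $\mathbf f=(f_1,\dots,f_d)$. The fixed point is *shape-symmetric* exactly when $f_1=\dots=f_d$.

A set is *Presburger* if it is first-order definable in $(\mathbb N,+)$. It is *order-modular* if it is first-order definable from $<$ and the predicates $n\equiv r\pmod m$. A word has either property if its fibres do. For $d\ge2$ the second class is strictly smaller than the first.

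### Previous results

* Charlier, Kärki and Rigo [CKR] proved that $x$ is $S$-automatic for some $S$ with $\varepsilon\in L$ if and only if $x$ has a shape $(f,\dots,f)$. Tuples of systems were later studied in [CCS].
* Durand [Du] proved Cobham's theorem for arbitrary substitutions in dimension one. See [CLR1, CLR2] for the passage to abstract numeration systems.
* For $d\ge2$, sets recognizable in two multiplicatively independent systems were shown to be Presburger by Semenov [Se] for integer bases, and by Point and Bruyère [PB] and Bès [Bè] for Pisot systems. A further Pisot version is in [HMS]. These results concern systems in which addition is recognizable.
* Charlier, Lacroix and Rampersad [CLaR] showed that the sets recognizable in *every* ANS are those recognizable in unary, that is, the order-modular sets.
* Pisot conditions are known to be *sufficient* for addition, and for conversion between systems, to be recognizable [FS, BH, CCDO]. Peltomäki and Salo [PS] remark that they know no addable non-Pisot ANS with the genealogical order.

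### Results

Our starting point is a sharper form of the theorem of [CKR]. It needs neither $\varepsilon\in L$ nor symmetry, it uses one shape for all words, and it controls the growth rates. Its proof refines known constructions.

**Theorem A.**

1. The words of shape $\mathbf f$ are exactly the $(D_{f_1},\dots,D_{f_d})$-automatic words.
2. For every $\mathbf S$ there are $k\ge1$ and $\mathbf f$ such that the $\mathbf S$-automatic words are exactly the words of shape $\mathbf f$. One can take $\rho(f_i)=\rho(S_i)^k$, and $f_i=f_j$ whenever $S_i=S_j$.

The main new results are the next three theorems. The first determines how much symmetry the theorem of [CKR] needs. Call $f$ *expanding* if there are $k,\ell\ge1$ with $f^k(n+\ell)-f^k(n)\ge2\ell$ for all $n$. This holds when $|\sigma^j(b)|\to\infty$ for every letter $b$, in particular when $\sigma$ is primitive.

**Theorem B.** Let $d\ge2$ and let $f_1,\dots,f_d$ be expanding. The following are equivalent.

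* (a) Every word of shape $\mathbf f$ is $S$-automatic for some ANS $S$, which may depend on the word.
* (b) The words of shape $\mathbf f$ are exactly the $D_{f_1}$-automatic words.
* (c) For some $k\ge1$, all the differences $f_i^k-f_j^k$ are bounded.

The second shows that the word itself ties the growth rate of the numeration system to that of the morphism.

**Theorem C.** Suppose that, for each $i$, the numbers $\rho(S_i)>1$ and $\rho(T_i)>1$ are multiplicatively independent.

1. Every word that is both $\mathbf S$-automatic and $\mathbf T$-automatic is Presburger.
2. Suppose $S_i=S$ and $T_i=T$ for all $i$. If $S$ and $T$ are both addable, the words automatic in both systems are exactly the Presburger words. Otherwise they are exactly the order-modular words.

By Theorem A, either tuple of systems may be replaced by a shape. For example, if a non-Presburger word is $S$-automatic and has shape $(f,\dots,f)$, with $\rho(S),\rho(f)>1$, then $\rho(f)$ is a rational power of $\rho(S)$. Part 2 also sharpens [CLaR], since two systems already suffice to force order-modularity.

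The proof of Theorem C rests on a characterization of addability.

**Theorem D.** For an ANS $S$, the following are equivalent.

* (i) $S$ is addable.
* (ii) Some $h:\mathbb N\to\mathbb N$ with $S$-recognizable graph satisfies $h(n)=cn+O(1)$ for a real number $c>1$.
* (iii) There is a shape function $f(n)=\theta n+O(1)$, with $\theta=\rho(S)^k>1$ for some $k\ge1$, such that $S$ and $D_f$ recognize the same sets in every dimension.

In that case $\theta$ is a Pisot number (possibly an integer). Two addable systems with multiplicatively dependent growth rates recognize the same sets in every dimension.

Besides standard automata theory and Perron–Frobenius theory, we use two substantial published results. Both are needed only for Theorem C.

**Durand's theorem** ([Du]; see also [CLR2, Theorem 1]). If a sequence is a coding of the fixed points of two substitutions whose spectral radii are greater than $1$ and multiplicatively independent, then it is ultimately periodic.

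**The Michaux–Villemaire theorem** [MV]. If every subset of $\mathbb N$ definable in $(\mathbb N,+,X)$ is ultimately periodic, then $X\subseteq\mathbb N^d$ is Presburger.

## 2. Preliminaries

We use three standard facts.

**(F1)** Assign an ANS to each variable. Recognizable relations are closed under first-order definitions. Constants are recognizable, as are $=$ and $<$ between variables with the same system. So are the congruences $n\equiv r\pmod m$, by Lecomte and Rigo [LR].

**(F2)** If the graph of $h$ is $(S,T)$-recognizable, then $|\mathrm{rep}_T(h(n))|\le|\mathrm{rep}_S(n)|+O(1)$ on the domain of $h$. Otherwise, pumping inside the padding of the first component would give one input several values.

**(F3)** For every deterministic finite automaton (DFA) there is $k_0$ with the following property. For each positive multiple $k$ of $k_0$, a state accepts some word of length $k$ if and only if it accepts some word of length $2k$. To see this, take an idempotent power of the Boolean adjacency matrix.

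**Equivalence.** Write $S\equiv T$ if $\{(n,n):n\in\mathbb N\}$ is $(S,T)$-recognizable. By (F1), this is an equivalence relation, and $T$ may then replace $S$ in any coordinate without changing the recognizable sets. By (F2), equivalent systems have equal growth rates.

**Blocks.** Pad $\mathrm{rep}_S(n)$ on the left with fewer than $k$ symbols $\#$, so that its length is divisible by $k$. Read it in blocks of length $k$, ordered lexicographically with $\#$ least. This defines an ANS $S^{[k]}$ of growth rate $\rho(S)^k$. Blocking all coordinates by the same $k$ does not affect recognizability. In particular, $S\equiv T$ if and only if $S^{[k]}\equiv T^{[k]}$.

**Dumont–Thomas systems** [DT]. Let $f$ be the shape function of $\sigma$, with fixed point $y$. We have $f(0)=0$, $f(1)\ge2$, and $1\le f(n+1)-f(n)\le r$ for some $r$. Each $n$ is uniquely of the form
$$n=f(p)+c,\qquad 0\le c<f(p+1)-f(p).$$
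Call $p=\pi_f(n)$ the *parent* of $n$, and $c$ its last digit. Then $y_n=\sigma(y_p)_c$, and $p<n$ if $n>0$. Put $\mathrm{rep}(0)=\varepsilon$, and $\mathrm{rep}(n)=\mathrm{rep}(p)c$ for $n>0$.

These words increase genealogically. They are exactly the labels, not beginning with $0$, of paths from $a$ in the automaton with transitions $b\xrightarrow{c}\sigma(b)_c$. They therefore form an ANS $D_f$, which depends only on $f$. In these systems we pad with arbitrarily many zeros instead of $\#$. This does not affect recognizability.

If $u$ represents $m$, then $u0^j$ represents $f^j(m)$. The valid words $uz$ with $|z|=j$ represent the integers in $[f^j(m),f^j(m+1))$. Thus $N_{D_f}(\ell)=f^\ell(1)$. The valid blocks $z$ of length $k$ correspond, in order, to the positions of $\sigma^k(y_m)$. An automaton tracking $y_m$ therefore shows that
$$D_{f^k}\equiv D_f^{[k]}.\tag{1}$$

## 3. Proof of Theorem A

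**Part 1.** A fixed point $y$ of $\mu$ with shape $\mathbf f$ satisfies
$$y\big(f_1(n_1)+c_1,\dots,f_d(n_d)+c_d\big)=\mu(y(\mathbf n))(\mathbf c).$$
Hence the automaton with transitions $b\xrightarrow{\mathbf c}\mu(b)(\mathbf c)$ computes $y$, and so computes each of its codings.

Conversely, let an automaton with output, with transition function $\delta$, compute $x$ from zero-padded representations. We may assume $\delta(q_0,\mathbf 0)=q_0$. Let $(\sigma_i,a_i)$ be a substitution with shape function $f_i$. Define $\mu(q,b_1,\dots,b_d)$ to be the array with side lengths $|\sigma_i(b_i)|$ whose entry at $\mathbf c$ is
$$\big(\delta(q,\mathbf c),\ \sigma_1(b_1)_{c_1},\dots,\sigma_d(b_d)_{c_d}\big).$$
Keep only the letters reachable from $(q_0,a_1,\dots,a_d)$.

By induction, the entry at $\mathbf n$ of an iterate of this letter consists of the state reached on the representation of $\mathbf n$ and the letters $\sigma_i^\omega(a_i)_{n_i}$. The $i$th side length of its image depends only on $n_i$, so the next iterate is defined. The limit has shape $\mathbf f$, and $x$ is a coding of it.

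Part 2 rests on the next lemma. Its cutting step adapts the standard method for removing erasures, as in Cassaigne and Nicolas [CN].

**Lemma 1.** For every ANS $S$ there are $k\ge1$ and a shape function $f$ with $S^{[k]}\equiv D_f$.

*Proof.* Take a complete DFA for $\#^*L$ with state set $Q$ and $\delta(q_0,\#)=q_0$. Let $e_q(j)$ be the number of words of length $j$ accepted from $q$. Choose $k$ divisible by $|Q|!$ and by the constant in (F3).

We have $e_q(2k)\ge e_q(k)$. Indeed, in an accepting path of length $k$, take the first cycle to be closed. Its length $t$ divides $k$, and inserting $k/t$ more copies of it defines an injection into the accepting paths of length $2k$.

For $q=q_0$ the inequality is strict. Here $e_{q_0}(j)=N_S(j)$, and deleting cycles from a long word of $L$ gives a word of $L$ with length in $(k,2k]$.

Call $q$ *live* if $e_q(k)>0$, or equivalently $e_q(2k)>0$. In particular, $q_0$ is live. For live $q$, define two words whose letters are pairs (state, block):

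* $U_q$ lists the pairs $(q,b)$, where $b$ runs in order through the blocks accepted from $q$.
* $V_q$ lists the pairs $(\delta(q,c),b')$, where $cb'$ runs in order through the two-block words accepted from $q$.

Cut $V_q$ into $|U_q|$ nonempty consecutive pieces, the first of length at least $2$ if $q=q_0$. Let $\sigma$ map the letters of $U_q$, which are distinct, to these pieces in order. Then $\sigma(U_q)=V_q$.

Write $n$ as a padded word $wb$ of blocks, with last block $b$, and set $y_n=(\delta(q_0,w),b)$. This does not depend on the padding. Let $w$ run in order through the $\ell$-block words leading to live states. The corresponding words $U_q$ concatenate to the prefix of $y$ of length $N_S(k\ell+k)$. The words $V_q$ concatenate to the prefix of length $N_S(k\ell+2k)$. Hence $\sigma(y)=y$, and $y=\sigma^\omega(y_0)$ because $|\sigma(y_0)|\ge2$. Restrict $\sigma$ to the letters of $y$, and let $f$ be its shape function.

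By construction, if $n$ is written $wcb'$, then its parent is written $wb$. Both $b$ and the last $D_f$-digit of $n$ are determined by $(\delta(q_0,w),c,b')$.

Now write $n$ as $c_1\cdots c_\ell$, with enough padding that $\pi_f^{\ell-1}(n)=0$. The ancestor $\pi_f^{\ell-j}(n)$ is written $c_1\cdots c_{j-1}b_j$, where $b_\ell=c_\ell$. For $j<\ell$, the triple
$$\big(\delta(q_0,c_1\cdots c_{j-1}),\,c_j,\,b_{j+1}\big)$$
determines $b_j$ and the $(j+1)$st digit of the $D_f$-representation of $n$ padded to length $\ell$.

A nondeterministic automaton can guess the $b_j$ and check these local conditions. It also checks that $b_1$ represents $0$ and that the first digit is $0$. It accepts only pairs representing the same integer, and it accepts every such pair that is sufficiently padded. So $S^{[k]}\equiv D_f$. ∎

**Part 2.** By (1), Lemma 1 remains true when $k$ is replaced by a multiple. Choose one $k$ with $S_i^{[k]}\equiv D_{f_i}$ for all $i$, using the same function for equal systems. Then apply Part 1. ∎

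## 4. Recognizability and shape functions

The first lemma is the source of our necessary conditions.

**Lemma 2.** Suppose that $h:\mathbb N\to\mathbb N$ has a $(D_f,D_g)$-recognizable graph and that $h(n+1)-h(n)$ is bounded. There is $k_0$ such that, for every positive multiple $k$ of $k_0$,
$$h(f^k(n))=g^k(h(n))+O(1).$$

*Proof.* Apply (F3) to a DFA accepting all zero-padded representations of the graph. Fix a multiple $k$ of $k_0$. The constants below may depend on $k$.

Given $m$, represent the pair $(f^{2k}(m),h(f^{2k}(m)))$ as $(u0^{2k},vz)$ with $|z|=2k$. Then $u$ represents $m$. Let $v$ represent $m'$. We obtain
$$h(f^{2k}(m))=g^{2k}(m')+O(1).$$
By (F3), the state reached on $(u,v)$ also accepts a word of length $k$. So the graph contains a point within bounded distance of $(f^k(m),g^k(m'))$. Since $h$ is Lipschitz,
$$h(f^k(m))=g^k(m')+O(1).$$
Apply the Lipschitz map $g^k$ to this equation and compare with the previous one. This proves the assertion for $n=f^k(m)$. Such $n$ have bounded gaps, and both sides of the assertion are Lipschitz in $n$. Hence it holds for all $n$. ∎

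The second lemma is a form of the classical carry automaton [FS, BH], close to the construction in [CCDO].

**Lemma 3.** Let $f_1,\dots,f_m$ be shape functions and $\kappa_1,\dots,\kappa_m$ integers. Put
$$\Delta_j(\mathbf n)=\sum_i\kappa_if_i^j(n_i),\qquad Z=\{\mathbf n:\Delta_0(\mathbf n)=0\}.$$
Let $Z'$ consist of the tuples $(\pi_{f_i}^t(n_i))_i$ with $\mathbf n\in Z$ and $t\ge0$. If each $\Delta_j$ is bounded on $Z'$, then $Z$ is $(D_{f_1},\dots,D_{f_m})$-recognizable.

*Proof.* Let $\sigma_i$ have shape function $f_i$ and fixed point $y^{(i)}$. By the Cayley–Hamilton theorem for the incidence matrices, all the sequences $j\mapsto\Delta_j(\mathbf n)$ satisfy one monic linear recurrence, say of order $R$. Define the *signature* of $\mathbf n$ to be
$$\big(y^{(1)}_{n_1},\dots,y^{(m)}_{n_m};\ \Delta_0(\mathbf n),\dots,\Delta_{R-1}(\mathbf n)\big).$$
It determines every $\Delta_j(\mathbf n)$, and it determines which digits may follow.

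Appending a valid digit $c_i$ gives $n_i'=f_i(n_i)+c_i$, and
$$f_i^j(n_i')=f_i^{j+1}(n_i)+|\sigma_i^j(u_i)|,$$
where $u_i$ is the prefix of length $c_i$ of $\sigma_i(y^{(i)}_{n_i})$. So the new signature is determined by the old signature and the digits.

Only finitely many signatures occur on $Z'$. Use them as states, start at the signature of $\mathbf 0$, discard transitions leaving this set, and accept when $\Delta_0=0$. Every accepted word represents an element of $Z$. Conversely, every prefix of a representation of an element of $Z$ represents an element of $Z'$, so that representation is accepted. ∎

**Lemma 4.** If $f$ is expanding and $f-g$ is bounded, then $D_f\equiv D_g$.

*Proof.* Since $f$ is Lipschitz, $f^j-g^j$ is bounded for each $j$. By (1) we may pass to iterates and assume $f(n+\ell)-f(n)\ge2\ell$ for all $n$.

If $p=\pi_f(n)<p'=\pi_f(n')$, then
$$n'-n>f(p')-f(p+1)\ge2(p'-p-\ell).$$
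Also, $\pi_f-\pi_g$ is bounded. Indeed, $f(\pi_f(n))$ and $f(\pi_g(n))$ are both $n+O(1)$, and $f$ does not decrease distances. So for some $C$ and all $n,n'$,
$$|\pi_f(n)-\pi_g(n')|\le\tfrac12|n-n'|+C.$$
By induction, $|\pi_f^t(n)-\pi_g^t(n)|\le2C$ for all $n$ and $t$.

Apply Lemma 3 with $\Delta_j(n,n')=f^j(n)-g^j(n')$. Each $\Delta_j$ is bounded on the pairs with $|n-n'|\le2C$, so the diagonal is recognizable. ∎

## 5. Proof of Theorem B

To obtain necessity we must rule out every numeration system at once. The idea of recovering a presentation from its digit predicates is related to Bárány's work on automatic presentations [Bá].

**Proposition 5.** Let $d\ge2$ and $\rho(f_i)>1$ for all $i$. There is a word $x$ of shape $\mathbf f$ such that, if $x$ is $S$-automatic for some ANS $S$, then $D_{f_1}\equiv\dots\equiv D_{f_d}$.

*Proof.* Put $e_i(\ell)=f_i^\ell(1)$, whose $D_{f_i}$-representation is $10^\ell$. Let $\mathrm{dig}_i(n,\ell)$ be digit number $\ell$, counted from the right starting at $0$, of the zero-padded $D_{f_i}$-representation of $n$. For $i\ne j$ and each digit $c$, the relations
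$$E_{ij}=\{(e_i(\ell),e_j(\ell)):\ell\ge0\},\qquad B_{ijc}=\{(n,e_j(\ell)):\mathrm{dig}_i(n,\ell)=c\}$$
are $(D_{f_i},D_{f_j})$-recognizable. Let $x(\mathbf n)$ record the truth values of all the statements $E_{ij}(n_i,n_j)$ and $B_{ijc}(n_i,n_j)$. By Theorem A, $x$ has shape $\mathbf f$.

Suppose $x$ is $S$-automatic. By (F1), all these relations are $S$-recognizable, and so are
$$E_i=\{e_i(\ell):\ell\ge0\},\qquad B_{ic}=\{(n,e_i(\ell)):\mathrm{dig}_i(n,\ell)=c\}.$$
Note that $E_i$ and $B_{ic}$ are also $D_{f_i}$-recognizable.

*Lengths.* Since $e_i(\ell)$ grows exponentially, the regular language $K_i=\mathrm{rep}_S(E_i)$ has $O(m)$ words of length at most $m$. No path in a trim DFA for $K_i$ can meet two different simple cycles, since that would give $\Omega(m^2)$ such words. So $K_i$ is a finite disjoint union of languages $uv^*w$, and its number of words of length $m$ is ultimately periodic in $m$.

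Put $\lambda_i(\ell)=|\mathrm{rep}_S(e_i(\ell))|$. It follows that there are $p_i,q_i\ge1$ with $\lambda_i(\ell+p_i)=\lambda_i(\ell)+q_i$ for large $\ell$. By (F2) applied to $E_{ij}$ and $E_{ji}$, the difference $\lambda_i-\lambda_j$ is bounded. Hence $q_i/p_i$ is independent of $i$. Passing to multiples, we may use one pair $(p,q)$ for all $i$.

*Conversion on $E_i$.* Fix $0\le r<p$. The set $\{e_i(pt+r):t\ge0\}$ is $D_{f_i}$-recognizable. It is also $S$-recognizable, because congruences are recognizable in the ANS with language $K_i$.

In each of the systems $D_{f_i}^{[p]}$ and $S^{[q]}$, the representation of $e_i(pt+r)$ has length $t$ plus a constant, for large $t$. With finitely many exceptions, two elements of this set, one written in each system, are therefore equal exactly when their lengths differ by a fixed constant. An automaton can check this. Taking the union over $r$, we find that
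$$I_i=\{(e,e):e\in E_i\}$$
is $(D_{f_i}^{[p]},S^{[q]})$-recognizable.

*Conversion on $\mathbb N$.* Read $n,e$ in $D_{f_i}^{[p]}$ and $n',e'$ in $S^{[q]}$. An integer is determined by its digits, so $n=n'$ if and only if
$$\forall e\,\forall e'\ \Big(I_i(e,e')\Rightarrow\bigwedge_c\big(B_{ic}(n,e)\Leftrightarrow B_{ic}(n',e')\big)\Big).$$
By (F1), $D_{f_i}^{[p]}\equiv S^{[q]}$ for every $i$. Hence the systems $D_{f_i}^{[p]}$ are all equivalent, and so are the $D_{f_i}$. ∎

*Proof of Theorem B.* An expanding shape function has growth rate greater than $1$. So (a) implies, by Proposition 5, that the $D_{f_i}$ are equivalent. Lemma 2, with $h$ the identity and a common multiple $k$ for all pairs, then gives (c).

Assume (c). Iterates of an expanding shape function are expanding. Lemma 4 and (1) give $D_{f_i}\equiv D_{f_1}$ for all $i$, and Theorem A gives (b). Finally, (b) clearly implies (a). ∎

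**Example 1: asymmetry is allowed.** The substitutions $a\mapsto aba,\ b\mapsto ab$ and $a\mapsto aab,\ b\mapsto ba$ have different shape functions. Their common incidence matrix has eigenvalues $\theta=(3+\sqrt5)/2$ and $1/\theta$. By formula (2) below, both shape functions are $\theta n+O(1)$. So Theorem B applies.

**Example 2: equal growth rates do not suffice.** Take $f_1(n)=5n$, and let $f_2$ come from $a\mapsto a^4b^2,\ b\mapsto ab^3$. Then $f_2^j(1)=(4\cdot5^j-2^j)/3$, so both growth rates are $5$. At $n=f_2^j(1)$ we have
$$f_2^k(n)-f_1^k(n)=2^j(5^k-2^k)/3,$$
which is unbounded in $j$. So some word of shape $(f_1,f_2)$ is $S$-automatic for no $S$.

**Example 3: expansion cannot be weakened to exponential growth.** Take
$$\sigma_1:a\mapsto aab,\ b\mapsto b,\qquad \sigma_2:s\mapsto sa,\ a\mapsto baa,\ b\mapsto b.$$
Both have growth rate $2$. Since $b\sigma_1(w)=\sigma_2(w)b$ for $w\in\{a,b\}^*$, their fixed points differ only in the first letter. Thus $f_2(n)=f_1(n)-1$ for $n\ge1$, and (c) holds.

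The word $\sigma_1^j(a)$ has length $2^{j+1}-1$ and ends in $ab^j$. It follows by induction that $1^m20^r$ represents $2^{m+r+2}-m-2$ in $D_{f_1}$, while $1^{m+1}0^{r+1}$ represents $2^{m+r+2}-r-2$ in $D_{f_2}$. So the word $(0,1)(1,1)^m(2,0)(0,0)^r$ represents a diagonal pair exactly when $m=r$. This condition is not regular, so $D_{f_1}\not\equiv D_{f_2}$. By Proposition 5, (a) fails.

## 6. Proof of Theorem D

**Lemma 6.** If $\rho(f)>1$, there is $k_1$ such that $f^k(n)/n\to\rho(f)^k$ for every positive multiple $k$ of $k_1$.

*Proof.* The eigenvalues of maximal modulus of a nonnegative matrix are its spectral radius times roots of unity. It therefore suffices to show $f(n)/n\to\theta$ when $\theta=\rho(f)$ is the only eigenvalue of modulus $\theta$ of the incidence matrix $M$.

Let $e+1$ be the largest size of a Jordan block for $\theta$. Then
$$\|M^j\|\asymp j^e\theta^j,\qquad \|M^j(M-\theta I)\|=o(j^e\theta^j).$$
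Every letter occurs in $y$, so $f^j(1)\asymp\|M^j\|$.

Let $P(n)$ be the vector of letter counts of $y_0\cdots y_{n-1}$. Then $P(n)-MP(\pi_f(n))$ is bounded. If $n$ has $\ell$ digits, it follows that $P(n)=\sum_{j<\ell}M^jv_j$ with uniformly bounded vectors $v_j$. Hence
$$f(n)-\theta n=\mathbf 1^{\mathsf T}\sum_{j<\ell}M^j(M-\theta I)v_j.\tag{2}$$
Since $\theta>1$, this is $o(\ell^e\theta^\ell)$. It is therefore $o(n)$, because $n\ge f^{\ell-1}(1)$. ∎

**(i) implies (ii).** Take $h(n)=2n$.

**(ii) implies (iii).** For large fixed $n_0$, the iterates $h^j(n_0)$ grow exponentially. By (F2), their representations have length $O(j)$. So $\rho(S)>1$.

Use Lemma 1, and then pass to an iterate that satisfies both Lemma 2 and Lemma 6. We obtain $S^{[k]}\equiv D_f$ with
$$f(h(n))=h(f(n))+O(1),\qquad f(n)/n\to\theta=\rho(S)^k.$$
Put $f(t)=f(\lfloor t\rfloor)$ for real $t\ge0$. Since $f$ is Lipschitz on $\mathbb N$ and $h(n)=cn+O(1)$, there is $C$ with $|f(ct)-cf(t)|\le C$ for all $t$. Telescoping gives
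$$|c^{-j}f(c^jn)-f(n)|\le\frac{C}{c-1}\qquad\text{for all }j.$$
Letting $j\to\infty$ gives $|\theta n-f(n)|\le C/(c-1)$.

**(iii) implies (i).** We have $\pi_f(n)=n/\theta+O(1)$. Summing a geometric series gives $\pi_f^t(n)=n/\theta^t+O(1)$, uniformly in $t$. Apply Lemma 3 with
$$\Delta_j(\mathbf n)=f^j(n_1)+f^j(n_2)-f^j(n_3).$$
The estimate for $\pi_f^t$ shows that $\Delta_0$ is bounded on $Z'$. For fixed $j$ we have $\Delta_j=\theta^j\Delta_0+O(1)$, so $\Delta_j$ is bounded there too. Thus addition is recognizable.

**Dependent growth rates.** Let two addable systems have shape functions $f(n)=\theta n+O(1)$ and $g(n)=\eta n+O(1)$ as in (iii), with $\theta^p=\eta^q$. Then $f^p$ is expanding and $f^p-g^q$ is bounded. Lemma 4 gives $D_{f^p}\equiv D_{g^q}$. By (1), the two systems recognize the same sets.

**The number $\theta$ is Pisot.** It is an eigenvalue of an integer matrix, hence an algebraic integer. Let $\sigma$ have shape function $f$ and fixed point $y$, with $|f(n)-\theta n|\le C$. For a word $u$, put
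$$G_u(z)=\sum_{j\ge0}|\sigma^j(u)|z^j\in\mathbb Q(z).$$
If $u$ is a prefix of $y$, then $|\sigma^j(u)|=f^j(|u|)$. The nonconstant coefficients of $(1-\theta z)G_u(z)$ then have modulus at most $C$, so
$$|(1-\theta z)G_u(z)|\le|u|+\frac{C}{1-|z|}\qquad(|z|<1).\tag{3}$$
We have $G_{uv}=G_u+G_v$, and every letter occurs in $y$. So, for every word $u$, the only possible pole of $G_u$ in the open unit disc is a simple pole at $1/\theta$.

Let $w(u)\in\mathbb Q(\theta)$ be the value of $(1-\theta z)G_u(z)$ at $1/\theta$. Then $w(u)=\lim_j|\sigma^j(u)|/\theta^j$. Thus $w$ is nonnegative and additive, and $w(\sigma(u))=\theta w(u)$.

Choose a letter $b$ in an irreducible component of the incidence matrix with spectral radius $\theta$. Then $w(b)>0$. Since $\theta>1$, we also have $\sigma^p(b)=sbtbs'$ for some $p\ge1$ and words $s,t,s'$.

Let $\gamma\ne\theta$ be a conjugate of $\theta$, and let $w'(u)$ be the image of $w(u)$ under the embedding $\theta\mapsto\gamma$. Since $G_u$ has rational coefficients, $w'(u)$ is the value of $(1-\gamma z)G_u(z)$ at $1/\gamma$. As $w'(b)\ne0$, the point $1/\gamma$ is a pole of $G_b$. Hence $|\gamma|\le1$.

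Suppose $|\gamma|=1$. Put $z=r/\gamma$ in (3), multiply by $1-r$, and let $r\uparrow1$. This gives
$$|w'(u)|\le C/(\theta-1)\quad\text{for every prefix }u\text{ of }y.\tag{4}$$
Choose $u_0$ such that $u_0b$ is a prefix of $y$. For independent uniform bits $\epsilon_j$, define $u_{j+1}=\sigma^p(u_j)\,s\,(bt)^{\epsilon_j}$. Every $u_jb$ is a prefix of $y$, and
$$w'(u_{j+1})=\gamma^pw'(u_j)+w'(s)+\epsilon_jw'(bt).$$
So $w'(u_N)$ has variance $N|w'(bt)|^2/4$. Since $w(bt)>0$, we have $w'(bt)\ne0$. The variance is thus unbounded, which contradicts (4). Therefore $|\gamma|<1$. ∎

## 7. Proof of Theorem C

We prove a transfer principle that has no hypothesis on growth rates.

**Theorem 7.** Suppose that, for each $i$, every subset of $\mathbb N$ recognizable in both $S_i$ and $T_i$ is ultimately periodic. Then both conclusions of Theorem C hold.

This implies Theorem C. Indeed, let a subset of $\mathbb N$ be recognizable in $S_i$ and $T_i$. By Theorem A with $d=1$, its characteristic sequence is a coding of fixed points of substitutions with spectral radii $\rho(S_i)^k$ and $\rho(T_i)^{k'}$. By Durand's theorem, it is ultimately periodic.

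*Proof of Theorem 7.* We use variables of $d$ sorts, with arbitrarily many variables of each sort. Call a relation *common* if it is recognizable when each variable of sort $i$ is read in $S_i$, and also when each is read in $T_i$. A function is common if its graph is.

By (F1), common relations are closed under first-order definitions, and they include the order and the congruences on each sort. The lexicographic order on tuples of given sorts is a common well-order. By hypothesis, common unary relations are ultimately periodic.

**Step 1. Monotone functions.** *Let $h$ be a common, nondecreasing, unbounded function from one sort to another, or to itself. There are $p,q\ge1$ with $h(n+p)=h(n)+q$ for all large $n$.*

The sets $\{0\}\cup\{n\ge1:h(n)>h(n-1)\}$ and $h(\mathbb N)$ are common and infinite. Enumerate them increasingly as $(a_t)$ and $(b_t)$. By ultimate periodicity, there are $r,p,q\ge1$ with $a_{t+r}=a_t+p$ and $b_{t+r}=b_t+q$ for large $t$. The claim follows because $h(n)=b_t$ for $a_t\le n<a_{t+1}$.

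In particular, $h$ is Presburger, its fibres have bounded size, and $h(n)=(q/p)n+O(1)$.

**Step 2. One sort, both systems addable.** Let $X$ be common, with all variables of sort $i$. Suppose $S_i$ and $T_i$ are addable. Every subset of $\mathbb N$ definable in $(\mathbb N,+,X)$ is then common, hence ultimately periodic. By the Michaux–Villemaire theorem, $X$ is Presburger. Conversely, all Presburger relations on this sort are common, by (F1).

**Step 3. One sort, not both systems addable.** We show that every common $X\subseteq\mathbb N^m$ on sort $i$ is order-modular. The converse follows from (F1). For related characterizations of order-modular sets, see Milchior [Mi].

First, every common function $h$ from this sort to itself satisfies
$$h(t)\le t+O(1).\tag{5}$$
Indeed, Step 1 applies to $H(t)=\max\{t,h(0),\dots,h(t)\}$ and gives $H(t)=ct+O(1)$ with $c\ge1$. If $c>1$, Theorem D would make both $S_i$ and $T_i$ addable. So $c=1$.

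For $I\subseteq\{1,\dots,m\}$ and $\mathbf u,\mathbf u'\in[0,t)^I$, write $\mathbf u\sim_t\mathbf u'$ if
$$(\mathbf u,\mathbf v)\in X\iff(\mathbf u',\mathbf v)\in X\qquad\text{for all }\mathbf v\in[t,\infty)^{I^c}.$$
Let $h(t)$ be the least $s\ge t$ such that, for every $I$, any two inequivalent tuples are distinguished by some $\mathbf v\in[t,s]^{I^c}$. This exists because there are finitely many pairs of tuples. The function $h$ is first-order definable from $X$ and $<$, so (5) gives $h(t)\le t+C$. Consequently, for every $t$ and $I$, the relation $\sim_t$ has at most $2^{(C+1)^m}$ classes.

Number these classes in the lexicographic order of their least elements. A *state at time $t$* is a pair $(I,r)$, denoting class number $r$ in $[0,t)^I$. For $J\subseteq I^c$, extending a tuple by the value $t$ in the coordinates of $J$ sends $\sim_t$-equivalent tuples to $\sim_{t+1}$-equivalent tuples. This defines a partial transition table $\delta_t$ with input letters $J$. Let $F_t$ be the set of states with $I=\{1,\dots,m\}$ whose class lies in $X$.

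There are finitely many possible pairs $(\delta_t,F_t)$. For each of them, the set of times at which it occurs is first-order definable from $X$ and $<$. So the sequence $(\delta_t,F_t)_{t\ge0}$ is ultimately periodic.

Encode $\mathbf n$ by the word $J_0J_1\cdots J_{\max_j n_j}$, where $J_t=\{j:n_j=t\}$. A finite automaton can store the current state and the position in the ultimately periodic sequence. It therefore decides from this encoding whether $\mathbf n\in X$.

The action of the word $\varnothing^g$ on a finite automaton is ultimately periodic in $g$. So membership in $X$ depends only on the order type of $(0,n_1,\dots,n_m)$ and on the gaps between consecutive values, taken exactly below a fixed threshold and modulo a fixed period above it. These data take finitely many values, and each value is definable from order and congruences. Hence $X$ is order-modular.

Steps 2 and 3 prove conclusion 2. They also show that every common relation on a single sort is Presburger. It remains to treat several sorts.

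**Step 4. Linked sorts.** Call sorts $i$ and $j$ *linked* if there is a common, nondecreasing, unbounded function from sort $i$ to sort $j$. This is an equivalence relation. For symmetry, replace $h$ by $t\mapsto\min\{n:h(n)\ge t\}$.

Let $X\subseteq\mathbb N^m$ be common, and suppose the sorts of its variables are linked to one sort $j$ by functions $h_1,\dots,h_m$. By Step 1, these functions are Presburger, and their fibres are intervals of size at most some $P$. The map
$$\mathbf h(\mathbf n)=(h_1(n_1),\dots,h_m(n_m))$$
is therefore injective on each residue class $R$ of $\mathbb N^m$ modulo $P$.

The set $\mathbf h(X\cap R)$ is a common relation on sort $j$, hence Presburger. So $X\cap R=R\cap\mathbf h^{-1}(\mathbf h(X\cap R))$ is Presburger. Taking the union over $R$ shows that $X$ is Presburger.

**Step 5. Unlinked sorts.** Let $X(\mathbf u,\mathbf v)$ be common, with no sort in $\mathbf u$ linked to a sort in $\mathbf v$. We claim that there are only finitely many distinct sections $X_{\mathbf u}=\{\mathbf v:(\mathbf u,\mathbf v)\in X\}$.

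Suppose not. For each section, take the lexicographically least $\mathbf u$ that produces it. These tuples form an infinite common set $U$. Some coordinate, say of sort $i$, is unbounded on $U$. For $t$ of sort $i$, let $\mathbf u(t)$ be the least element of $U$ in which that coordinate is at least $t$. The sections $X_{\mathbf u(t)}$ take infinitely many values.

For $s,s'\le t$ with $X_{\mathbf u(s)}\ne X_{\mathbf u(s')}$, take the least element of the symmetric difference of these sections. Let $W(t)$ be the set of all elements obtained. The sets $W(t)$ are finite and nondecreasing in $t$, and the relation $\mathbf v\in W(t)$ is common. Their union is infinite, because a finite set cannot distinguish infinitely many sections pairwise.

Some coordinate $v_r$ is therefore unbounded on this union. The function
$$t\mapsto\max\big(\{0\}\cup\{v_r:\mathbf v\in W(t)\}\big)$$
is common, nondecreasing and unbounded. It links sort $i$ to a sort in $\mathbf v$, a contradiction. This proves the claim.

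Thus $X$ is a finite union of products $\{\mathbf u:X_{\mathbf u}=X_{\mathbf u_0}\}\times X_{\mathbf u_0}$. Both factors are common.

**Conclusion.** We show by induction on the number of variables that every common relation is Presburger. If all its sorts are linked, Step 4 applies. Otherwise, split its variables into two nonempty groups as in Step 5. The relation is then a finite union of products of common relations with fewer variables, so it is Presburger by induction. Applying this to the fibres of a word proves conclusion 1. ∎
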